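# Extremes of long memory linear processes at every threshold: a phase transition for the tail empirical process and the Hill estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit law of the tail empirical process, of intermediate order statistics and of the Hill estimator for heavy-tailed long memory linear processes, for every intermediate number $k$ of extremes. The fluctuation is the sum of two terms. One is the known multiple of the sample mean. The other is an i.i.d. sum of extremal cluster sizes. The cluster term dominates when $k$ is below an explicit power of $n$, and it is asymptotically either Gaussian or totally skewed stable. We also obtain the critical limits, a confidence interval for the tail index, and the limit of the Hill estimator for Gaussian innovations at every threshold.

## 1. Introduction

Let
$$X_t=\sum_{j\ge0}a_j\varepsilon_{t-j},\qquad a_j\sim j^{-\beta},\quad \beta=1-d<1,$$
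with i.i.d. centred innovations of tail index $\nu>1$. A constant factor in $a_j$ can be absorbed into the innovations, so this covers ARFIMA models. Put
$$\alpha=\nu\wedge2,\qquad \theta=\nu\beta,\qquad \theta_*=\theta\wedge2 .$$
Peaks-over-threshold statistics use the roughly $k$ observations among $X_1,\dots,X_n$ that exceed a level $u$. The problem is to find their limit laws whenever $k\to\infty$ and $k/n\to0$.

**Previous results.** Under short memory conditions the Hill estimator is asymptotically normal at rate $\sqrt k$ [3, 4]. Kulik and Soulier [5] treated long memory stochastic volatility models, whose extremes do not cluster.

For long memory linear processes, the best results I know are those of Scheffel, Oesting and Stupfler [1, 2]. They prove that exceedance counts and the Hill estimator fluctuate like multiples of $\sum X_t$. The sequel [2] makes the reduction locally uniform in the level and extends it to extremograms. Both papers require $u=o(n^{(d+1/\alpha-\kappa_0-\delta)/(\nu+1)})$ for an explicit $\kappa_0$. For the parameters simulated in [1], $\nu=1.9$ and $d=0.1$, this forces $k>n^{0.97}$. For Gaussian innovations and random thresholds, [1] obtains only the degenerate limit $0$, and suggests that the long memory effect may be weakened or absent.

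**What is new.** We remove the restriction on the threshold. For power tails, and up to logarithms when $\nu=2$ or $\theta=2$, a phase transition occurs at
$$k=n^\kappa,\qquad \kappa=\frac{\beta+1/\nu-1/\alpha}{1+1/\nu-1/\theta_*}\in(0,1).$$
Above it, the limit of [1] holds. Below it, that limit fails, and the Hill estimator behaves as follows.

| Case | Rate | Limit |
|---|---|---|
| $\theta<2$ | $k^{1-1/\theta}$ | totally right-skewed $\theta$-stable |
| $\theta=2$ | $\sqrt{k/\log k}$ | normal |
| $\theta>2$ | $\sqrt k$ | normal |

In the example above $\kappa\approx0.956$. The simulations in [1] use $k=n^{4/5}$ and report a persistent skewness. For that $k$ the true limit is totally skewed and $1.71$-stable, rather than symmetric and $1.9$-stable. For stable innovations, the new phase contains every $k$ for which the bias does not dominate (Corollary 4).

**Credit and scope.** The martingale decomposition used below goes back to Ho and Hsing [6] and Koul and Surgailis [7]. Surgailis [8] found stable laws of index $\nu\beta$ for a *fixed* bounded function of $X_t$, in situations with no dominant linear term. He approximated by sums of functions of single innovations, and we use that idea. See [9] for recent boundary cases. We do not treat extremograms, or light tails other than the Gaussian.

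## 2. Results

Except in Theorem 6 we assume the following.

**(A1)** $\mathbb E\varepsilon=0$, and $h(x)=\mathbb P(|\varepsilon|>x)$ is regularly varying with index $-\nu<-1$. Also $\mathbb P(\pm\varepsilon>x)/h(x)\to\pi_\pm$, with $\pi_+>0$.

**(A2)** $a_j\sim j^{-\beta}$ with $1/\alpha<\beta<1$. In particular $\theta>1$.

**(A3)** $|\mathbb Ee^{it\varepsilon}|=O(|t|^{-c})$ for some $c>0$. Outside a compact set, $\varepsilon$ has a $C^1$ density with $|f_\varepsilon'(x)|\le Ch(|x|)/x^2$.

Symmetric stable, Student and centred Pareto laws qualify. The tail bound in (A3) is stronger than its analogue in [1]. On the other hand, we do not assume symmetry, exact power tails or regular variation of the marginal density.

Let $\bar F$ and $f$ be the survival function and density of $X_0$. Define
$$N(y)=\#\{j\ge0:a_jy>1\},\qquad \mu(dy)=\nu(\pi_+1_{y>0}+\pi_-1_{y<0})|y|^{-\nu-1}dy .$$
It is known that $\bar F\sim Kh$ with $K=\int N\,d\mu$ [10, §15.3].

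Throughout, $u=u_n\to\infty$, $q=\bar F(u)$ and $k=nq\to\infty$. Write $\Sigma_n=\sum_{t=1}^nX_t=n\bar X_n$ and
$$S_n(x)=\sum_{t=1}^n\big(1\{X_t>x\}-\bar F(x)\big),\qquad T_n(x)=\sum_{s=1}^n\big(N(\varepsilon_s/x)-\mathbb EN(\varepsilon/x)\big).$$
Here $N(\varepsilon_s/x)$ is the number of exceedances of $x$ that $\varepsilon_s$ would cause on its own.

**Scales.** Define $r_n$ by $nh(r_n)=1$, and put $\ell_n=(r_n/u)^{1/\beta}$. Let $b_n=r_n$ if $\nu<2$. If $\nu\ge2$, let $b_n\to\infty$ satisfy $b_n^2\sim n\mathbb E[\varepsilon^2;|\varepsilon|\le b_n]$. The long memory scale and the cluster scale are
$$\lambda_n=\frac{k\,b_n}{u\,n^{\beta}},\qquad 
\sigma_n=\begin{cases}\ell_n,&\theta<2,\\ \big(\nu nu^{-\nu}\int_u^{r_n}y^{\nu-1}h(y)\,dy\big)^{1/2},&\theta=2,\\ \sqrt k,&\theta>2.\end{cases}$$
If $h(x)\sim Ax^{-\nu}$, the first two cases are asymptotic to $(k/K)^{1/\theta}$ and $(K^{-1}k\log k)^{1/2}$. If moreover $\nu\neq2$ and $\theta\ne2$, then $\lambda_n/\sigma_n\sim C(k/n^\kappa)^{1+1/\nu-1/\theta_*}$. In general this last relation holds up to a factor $n^{o(1)}$.

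Fix any $x_0>0$ and let $\|\phi\|_\rho=\sup_{x\ge x_0}x^\rho|\phi(x)|$.

**Theorem 1 (two-term reduction principle).** There is $\rho=\rho(\nu,\beta)\in(0,1/2]$ such that
$$\big\|S_n(u\,\cdot)-T_n(u\,\cdot)-f(u\,\cdot)\Sigma_n\big\|_\rho=o_P(s_n)$$
in each of the following cases:

* **(a)** $s_n=\sigma_n+\lambda_n$, with no further condition on $u$;
* **(b)** $s_n=\sigma_n$, provided $k=O(\sigma_nu^2)$.

**The limits.** Let $\tilde\Pi$ be a compensated Poisson measure with intensity $ds\,\mu(dy)$, and put $g(s)=\big((1-s)_+^{1-\beta}-(-s)_+^{1-\beta}\big)/(1-\beta)$. Define a random variable $Z$ and a process $\mathbb C$ as follows.

* If $\nu<2$, then $Z=\int g(s)y\,d\tilde\Pi$. If $\nu\ge2$, then $Z\sim\mathcal N(0,\int g^2)$, independently of $\mathbb C$.
* If $\theta<2$, then $\mathbb C(x)=x^{-1/\beta}W$ with $W=\int_{(0,1]\times(0,\infty)}y^{1/\beta}d\tilde\Pi$. This $W$ is centred, totally right-skewed and $\theta$-stable.
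* If $\theta=2$, then $\mathbb C(x)=x^{-1/\beta}W$ with $W\sim\mathcal N(0,\pi_+)$.
* If $\theta>2$, then $\mathbb C$ is centred Gaussian with covariance $\Gamma(x,y)=K^{-1}\int N(z/x)N(z/y)\,\mu(dz)$.

For $\nu<2$, the variables $Z$ and $W$ are dependent and have different stability indices.

**Theorem 2 (tail empirical process).** If $\sigma_n/(\sigma_n+\lambda_n)\to\omega\in[0,1]$, then, weakly in the norm $\|\cdot\|_\rho$,
$$\frac{S_n(ux)}{\sigma_n+\lambda_n}\Rightarrow\omega\,\mathbb C(x)+(1-\omega)\,\nu x^{-\nu-1}Z .$$
The one-term reduction $S_n(u)=f(u)\Sigma_n+o_P(\lambda_n)$ holds if and only if $\sigma_n=o(\lambda_n)$.

Every subsequence has a further subsequence along which $\omega$ exists, so this describes all possible limits.

For statements about order statistics, let $k$ be an integer sequence with $k\to\infty$ and $k/n\to0$, and define $u$ by $\bar F(u)=k/n$. Put
$$\hat\gamma_n=\frac1k\sum_{i=1}^k\log\frac{X_{n-i+1:n}}{X_{n-k:n}},\qquad \gamma_n=\mathbb E[\log(X_0/u)\mid X_0>u].$$
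Under (A1)–(A3), $\gamma_n\to1/\nu$. Let $H=\int_1^\infty\mathbb C(x)\,dx/x-\mathbb C(1)/\nu$.

**Theorem 3 (Hill estimator).** If $\sigma_n/(\sigma_n+\lambda_n)\to\omega$, then
$$\frac{k}{\sigma_n+\lambda_n}\Big(\hat\gamma_n-\gamma_n,\ \frac{X_{n-k:n}}u-1\Big)\Rightarrow\Big(\omega H-\frac{1-\omega}{\nu+1}Z,\ \ \frac{\omega}{\nu}\mathbb C(1)+(1-\omega)Z\Big).$$
Here $H=(\beta-1/\nu)W$ if $\theta\le2$, and $H\sim\mathcal N(0,\Gamma(1,1)/\nu^2)$ if $\theta>2$.

**Corollary 4.** Let $\varepsilon$ be symmetric $\nu$-stable, $1<\nu<2$. There is $c>0$ such that, for every intermediate $k$,
$$\hat\gamma_n-\frac1\nu=-(c+o_P(1))\frac kn+\frac{\sigma_n}kH_n,\qquad H_n\Rightarrow(\beta-1/\nu)W.$$
The best rate of the Hill estimator is therefore $n^{-(\theta-1)/(2\theta-1)}$, attained at $k\asymp n^{\theta/(2\theta-1)}$.

Subtracting the sample mean removes the long memory term, and this gives a confidence interval. Fix $B\ge2$ and split $X_1,\dots,X_{Bn}$ into $B$ consecutive blocks of length $n$. Let $\tilde\gamma^{(i)}$ be the Hill estimator of block $i$, computed after subtracting the block mean. Let $\bar\gamma$ and $\hat s$ be the sample mean and standard deviation of these $B$ numbers.

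Let $t_a(\vartheta)$ be the $a$-quantile of the Student statistic of $B$ i.i.d. centred, totally right-skewed $\vartheta$-stable variables (normal if $\vartheta=2$).

**Theorem 5 (inference).** Suppose $k=O(\sigma_nu^2)$. Then the variables $(k/\sigma_n)(\tilde\gamma^{(i)}-\gamma_n)$ converge jointly to independent copies of $H$. If also $\gamma_n-1/\nu=o(\sigma_n/k)$, and $\hat\theta\in(1,2]$ is consistent for $\theta_*$, then
$$\mathbb P\Big(t_{a/2}(\hat\theta)\le\sqrt B\,(\bar\gamma-1/\nu)/\hat s\le t_{1-a/2}(\hat\theta)\Big)\to1-a .$$
One consistent choice is $1/\hat\theta=1+\log\hat s/\log k$, truncated to $[1/2,1-1/k]$.

The first hypothesis follows from the bias condition whenever $|\gamma_n-1/\nu|\ge cu^{-2}$.

**Theorem 6 (Gaussian innovations).** Let $\varepsilon$ be centred Gaussian, $1/2<\beta<1$, and normalise $\operatorname{Var}X_0=1$. For every intermediate $k$,
$$u^2(\hat\gamma_n-\gamma_n)=\frac{V_n}{\sqrt k}-\frac{Z_n}{u\,n^{\beta-1/2}},$$
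where $(V_n,Z_n)$ converges to a pair of independent centred normal variables with variances $1$ and $\mathbb E\varepsilon^2\int g^2$.

Since $u^2\sim2\log(n/k)$, the i.i.d. limit holds exactly when $k=o(n^{2\beta-1}\log n)$. For larger $k$, long memory survives the random threshold. This settles the question from [1] for Gaussian innovations.

## 3. Tools and tail estimates

Constants $C,c>0$ may change from line to line, $\delta>0$ is arbitrarily small, and $n$ is large. We use Potter's bounds and Karamata's theorem freely. They give $\ell_n=k^{1/\theta+o(1)}$, $b_n=n^{1/\alpha+o(1)}$ and, for some $c_1>0$,
$$\sigma_n=k^{1/\theta_*+o(1)},\qquad \sqrt k+\ell_n=O(\sigma_n),\qquad \sigma_n+\lambda_n\le k^{1-c_1}.\tag{1}$$
Moreover $\sqrt k=o(\sigma_n)$ if $\theta\le2$, and $\ell_n=o(\sigma_n)$ if $\theta\ge2$. At $\theta=2$ these two facts hold because $y^\nu h(y)$ is slowly varying and $r_n/u\to\infty$.

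We use three standard results.

**(T1)** Martingale differences $d_t\in\mathbb R^M$ satisfy $\mathbb E\|\sum d_t\|_\infty^2\le C\log(2M)\sum\mathbb E\|d_t\|_\infty^2$. This follows from the inequality $\mathbb E\|\sum d_t\|_r^2\le(r-1)\sum\mathbb E\|d_t\|_r^2$ with $r=2+\log M$ [11].

**(T2)** (Freedman [12].) A martingale $M$ started at $0$, with increments bounded by $b$ and predictable variation $V$, satisfies $\mathbb P(|M|\ge z,\ V\le v)\le2\exp(-z^2/(2v+2bz))$.

**(T3)** Let the functions $\phi_{n,x}$ be monotone and right-continuous in $x\in I$, with envelope $\Phi_n$. Put $G_n(x)=\sum_{s=1}^n(\phi_{n,x}(\varepsilon_s)-\mathbb E\phi_{n,x})$. Then $\mathbb E\sup_I|G_n|\le C(n\mathbb E\Phi_n^2)^{1/2}$.

Suppose in addition that $I$ is compact, $n\mathbb E\Phi_n^2=O(1)$, $\sup\Phi_n\to0$, and $\sup_{|x-y|\le\delta_n}n\mathbb E(\phi_{n,x}-\phi_{n,y})^2\to0$ whenever $\delta_n\to0$. Then $G_n$ is asymptotically equicontinuous.

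These are Theorems 2.14.1 and 2.11.22 of [13]. They apply because a totally ordered class is VC-subgraph of index at most 2.

**Notation.** Let $\mathcal F_t=\sigma(\varepsilon_s:s\le t)$, $Y_{t,j}=a_j\varepsilon_{t-j}$ and $R_{t,m}=\sum_{j\ge m}Y_{t,j}$. We drop $t$ when only the law matters. Let $\bar F_m$ and $f_m$ be the survival function and density of $\sum_{j<m}Y_j$. Call $p$ *admissible* if $1/\beta<p\le2$ and $p<\nu$.

**Lemma 7.** For admissible $p$, $j\ge0$ and $x\ge1$, we have $\mathbb E|R_j|^p\le C(j+1)^{1-p\beta}$ and
$$\mathbb P(|Y_j|>x)\le Ch(x)(j+1)^{-\theta+\delta},\qquad \mathbb P(|R_j|>x)\le Ch(x)(j+1)^{1-\theta+\delta}.$$
There is $m_0$ such that, uniformly in $m_0\le m\le\infty$, the density $f_m$ is $C^1$ and
$$|f_m^{(i)}(x)|\le Ch(|x|)(1+|x|)^{-1-i},\qquad i=0,1,\quad x\in\mathbb R.\tag{2}$$
Finally, $uf(ux)/q\to\nu x^{-\nu-1}$ in $\|\cdot\|_\rho$ for every $\rho<1$.

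*Proof.* The moment bound is the von Bahr–Esseen inequality, and the bound on $Y_j$ is Potter's.

For centred $Y$ and $t,y>0$,
$$\mathbb E[e^{tY};|Y|\le y]\le1+t\,\mathbb E[|Y|;|Y|>y]+(e^{ty}-1-ty)y^{-2}\mathbb E[Y^2;|Y|\le y]\le1+e^{ty}y^{-p}\mathbb E|Y|^p .$$
For a set $D$ of lags put $V=y^{-p}\sum_D\mathbb E|Y_j|^p$. Chernoff's bound with $e^{ty}=1/V$ gives
$$\mathbb P\Big(\Big|\sum_DY_j\Big|>My,\ \sup_D|Y_j|\le y\Big)\le2eV^M\tag{3}$$
when $V<1$, and (3) is trivial otherwise. Taking $y=x/M$ with $M$ large proves the tail bound for $R_j$.

By (A3) and Fourier inversion, some $f_{m_0}$ is $C^1$ and bounded, with bounded derivative. The same bounds then hold for all $m\ge m_0$, and $f_m^{(i)}\to f^{(i)}$ pointwise. It therefore suffices to prove (2) for finite $m$ and large $|x|$.

Put $y=|x|/(2M+2m_0)$. Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-y/2,y/2]$ and supported in $[-y,y]$, with $|\chi'|\le4/y$. Split the law $\mu_j$ of $Y_j$ into $\mu_j^0=\chi\mu_j$ and $\mu_j^1=(1-\chi)\mu_j$. Then
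$$\mathop{\ast}_{j<m}\mu_j=\mathop{\ast}_{j<m}\mu_j^0+\sum_{j<m}\Big(\mathop{\ast}_{l<j}\mu_l^0\Big)*\mu_j^1*\Big(\mathop{\ast}_{j<l<m}\mu_l\Big).$$
Integrating (A3) gives $f_\varepsilon(z)\le Ch(|z|)/|z|$ for large $|z|$. So $\mu_j^1$ has a $C^1$ density whose $i$th derivative is everywhere at most $Ch(y)y^{-1-i}(j+1)^{-\theta+\delta}$. The sum over $j$ thus contributes at most $Ch(y)y^{-1-i}$ at every point.

The case $m=m_0$ now shows that $\ast_{j<m_0}\mu^0_j$ has a $C^1$ density which, together with its derivative, is bounded independently of $y$. Its support lies in $[-m_0y,m_0y]$. Hence the first term contributes at $x$ at most $C$ times the mass that $\ast_{m_0\le j<m}\mu_j^0$ gives to $\{|z|>My\}$. By (3) this is $O(|x|^{-pM})$. Taking $M$ large proves (2).

The functions $\bar F(ux)/q$ converge to $x^{-\nu}$, and by (2) their second derivatives are locally uniformly bounded. So their first derivatives converge locally uniformly. The bound $uf(ux)/q\le C/x$ handles large $x$. ∎

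In particular, for $m\ge m_0$ and $x\ge u/4$,
$$\bar F_m(x)\le Cq,\qquad f_m(x)\le Cq/u,\qquad |f_m'(x)|\le Cq/u^2.\tag{4}$$

## 4. The cluster process

For a set $D$ of lags, possibly depending on $n$, define $N_D$ and $T_n^D$ by counting only $j\in D$. Put $e_0=x_0/\max_j|a_j|$ and
$$\Lambda(e)=(|e|/u)^{1/\beta}1\{|e|>e_0u\}.$$
Then $N(e/(ux))\le Cx^{-1/\beta}\Lambda(e)$ for $x\ge x_0$. Karamata's theorem and the definition of $\sigma_n$ give, for fixed $\tau>0$,
$$n\mathbb E[\Lambda^2;|\varepsilon|\le r_n]\le C\sigma_n^2,\qquad n\mathbb E[\Lambda;|\varepsilon|>\tau r_n]\le C_\tau\ell_n.\tag{5}$$
By (A2), $N(y)\sim y^{1/\beta}$ as $y\to+\infty$, and $N$ is bounded on the negative axis. So, uniformly for $x$ in compact subsets of $[x_0,\infty)$,
$$\big|N(e/(ux))-x^{-1/\beta}\Lambda(e)1_{e>0}\big|\le o_M(1)\Lambda(e)\qquad\text{for }|e|>Mu,\tag{6}$$
where $o_M(1)\to0$ as $M\to\infty$.

**Lemma 8.** We have $\sup_{x\ge x_0}x|T_n^D(ux)|=O_P(\sigma_n)$. For $\rho<1$ and $\delta_n\to0$,
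$$\sup_{x,y\ge x_0,\ |x-y|\le\delta_n}x^\rho\,|T_n^D(ux)-T_n^D(uy)|=o_P(\sigma_n).$$

*Proof.* Apply (T3) to the part $|\varepsilon_s|\le r_n$ and a first moment bound to the rest. By (5), $\mathbb E\sup_{y\ge x}|T_n^D(uy)|\le Cx^{-1/\beta}\sigma_n$. Since $1/\beta>1$, summing over dyadic $x$ gives the first claim. It also reduces the second claim to a compact interval.

By monotonicity, the increments of $N_D(e/(ux))$ in $x$ are dominated by those of $N(e/(ux))$. By (6), increments over a distance $\delta_n$ are at most $(o_M(1)+C\delta_n)\Lambda(e)$ when $|e|>Mu$. By (5), the part $|\varepsilon_s|>\tau r_n$ therefore has expected oscillation $o(\sigma_n)$ for each fixed $\tau$. The same then holds for some sequence $\tau_n\to0$.

Apply (T3) to the part $|\varepsilon_s|\le\tau_nr_n$, divided by $\sigma_n$. Its envelope is $O(\tau_n^{1/\beta})$, and (5) gives the moment condition. For the increment condition, use the preceding bound and (5) on $|e|>Mu$. On $|e|\le Mu$ only boundedly many lags contribute, each through an event of probability $o(q)$. That part contributes $o(k/\sigma_n^2)=o(1)$. ∎

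**Lemma 9.** For $\rho<1$, we have $\big(T_n(u\,\cdot)/\sigma_n,\ \Sigma_n/(b_nn^{1-\beta})\big)\Rightarrow(\mathbb C,Z)$, with the first coordinate in $\|\cdot\|_\rho$. The process $\mathbb C$ has continuous paths.

*Proof.* By Lemma 8 it suffices to treat finite-dimensional laws.

*The sum.* Write $\Sigma_n/(b_nn^{1-\beta})=\sum_{s\le n}g_{n,s}\varepsilon_s/b_n$, where $g_{n,s}=n^{\beta-1}\sum_{t=1\vee s}^na_{t-s}$. Then $g_{n,\lceil ns\rceil}\to g(s)$ and $|g_{n,s}|\le C(1+|s|/n)^{-\beta}$.

The function $n\log\mathbb Ee^{iz\varepsilon/b_n}$ converges locally uniformly. Its limit is $-z^2/2$ if $\nu\ge2$, and $\int(e^{izy}-1-izy)\mu(dy)$ if $\nu<2$. For bounded $z$ it is $O(|z|^p)$, for any $p\in(1/\beta,\alpha)$. Dominated convergence gives the limit $Z$, and it applies separately to the parts $s\le0$ and $s\ge1$.

*The clusters, $\theta>2$.* Here $n\mathbb E\Lambda^{2+\delta}=O(k)$ and $\mathbb E\Lambda=O(q)$. By regular variation the covariances converge to $\Gamma$, and Lyapunov's theorem applies.

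*The clusters, $\theta\le2$.* By (5) and (6), replacing $N(\varepsilon_s/(ux))$ by $x^{-1/\beta}\Lambda(\varepsilon_s)1_{\varepsilon_s>0}$ changes the centred sum by at most $o_M(1)\sigma_n+C_M\sqrt k$ in $L^1$. The change is therefore $o_P(\sigma_n)$.

If $\theta=2$, the terms with $\varepsilon_s>r_n$ contribute $O_P(\ell_n)=o_P(\sigma_n)$. The others are bounded by $\ell_n$ and have total variance asymptotic to $\pi_+\sigma_n^2$. Lindeberg's theorem applies.

If $\theta<2$, the normalised summand is $(\varepsilon_s/r_n)^{1/\beta}1\{\varepsilon_s>e_0u\}$. We may replace it by $(\varepsilon_s/r_n)_+^{1/\beta}$, at a cost $O(k/\sigma_n^2)=o(1)$ in variance. The stable limit theorem gives $W$.

*Joint law, $\nu<2$.* The innovations with $s\le0$ are independent of $T_n$. For $1\le s\le n$ put $\xi_s=z_1(\varepsilon_s/r_n)_+^{1/\beta}+z_2g_{n,s}\varepsilon_s/r_n$. As a function of $y=\varepsilon_s/r_n$, the quantity $e^{i\xi_s}-1-i\xi_s$ is continuous and $O(y^2\wedge|y|^{1/\beta})$. Since $1/\beta<\nu<2$, regular variation gives
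$$\sum_{s=1}^n\mathbb E(e^{i\xi_s}-1-i\xi_s)\to\int_0^1\!\!\int(e^{i\xi}-1-i\xi)\,\mu(dy)\,ds,\qquad \xi=z_1y_+^{1/\beta}+z_2g(s)y .$$
Each summand is $O(1/n)$, and $\sum(\mathbb E\xi_s)^2=O(nr_n^{-2/\beta})\to0$. So the log characteristic function of $\sum(\xi_s-\mathbb E\xi_s)$ has the same limit, as required.

*Joint law, $\nu\ge2$.* Compare the joint characteristic function with the product of the marginal ones, factor by factor in $s$. They differ by at most
$$Cnb_n^{-1}\mathbb E\big[(1\wedge\Lambda/\sigma_n)\,|\varepsilon|\big].$$
If $\nu>2$, Cauchy–Schwarz and (5) bound this by $C\,\mathbb E[\varepsilon^2;|\varepsilon|>e_0u]^{1/2}\to0$. If $\nu=2$, then $\Lambda/\sigma_n\le(|\varepsilon|/r_n)^{1/\beta}$, and Karamata's theorem gives the bound $Cr_n/b_n\to0$. ∎

## 5. Proof of Theorem 1

Multiplying $u$ by a constant changes $k$, $\sigma_n$ and $\lambda_n$ by bounded factors. It therefore suffices to prove the theorem with $x_0=2$. Define
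$$Q_m(x)=\sum_{t=1}^n\big(\mathbb P(X_t>x\mid\mathcal F_{t-m})-\bar F(x)\big)=\sum_{t=1}^n\big(\bar F_m(x-R_{t,m})-\bar F(x)\big).$$
We choose lags $J<L$ and split
$$S_n=Q_L+(Q_J-Q_L)+(S_n-Q_J).$$
The lag $L$ exceeds the typical length $\ell_n$ of the longest cluster, so $Q_L$ can be linearised. The other two pieces produce $T_n$.

Call a random function *negligible* if its maximum modulus over any given deterministic sets $\mathcal X_n\subset[u,\infty)$ of at most $k^5$ points is $O_P(k^{-c}s_n)$, with $c=c(\nu,\beta)>0$.

### Step 0: parameters

In both cases of the theorem there is $c_0>0$ with
$$\sigma_nu^{-1/4}\le k^{-c_0}s_n.\tag{7}$$
This is clear if $u\ge k^{c}$, which holds in case (b) by (1). In case (a) with $u<k^c$, we have $n\le Cku^{\nu+1}$, and hence $\lambda_n\ge k^{1+1/\alpha-\beta-(\nu+3)c}$. Now $1+1/\alpha-\beta>1/2$, and $1+1/\nu-\beta-1/\theta=(1-\beta)(1-1/\theta)>0$. So $1+1/\alpha-\beta>1/\theta_*$, and (7) follows for small $c$.

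Fix $\zeta>0$ with $4\zeta<\alpha\beta-1$, and also $\theta/2+\zeta<1$ if $\theta<2$. For a sufficiently small $\eta>0$ put
$$L=\lceil k^{1/\theta_*+\eta}\rceil,$$
except in case (a) with $\theta\ge2$, where we put $L=\lceil n^{3/4}\rceil$. In all cases $k^{1/\theta_*+\eta}\le L\le n$. By (1), for small $\delta$,
$$kL^{1-\theta+\delta}\le k^{-c}s_n,\qquad\text{and, if }\theta<2,\quad \sqrt k\,L^{1-\theta/2-\zeta}\le k^{-c}s_n.\tag{8}$$

We claim that there is an admissible $p$ such that $w=n^{1/p}/(uL^\beta)$ satisfies
$$qL\,(w^{p/2}+w+w^p)\le k^{-c}s_n.\tag{9}$$

*Case $\nu\le2$.* Take $p$ so close to $\nu$ that $L^{p\beta}\ge k$. Then $w^p\le1/(qu^p)$. The left side of (9) is at most $CqL(1+w^p)\le CL/u\le k^{2\eta}\sigma_n/u$, and (7) applies.

*Case $\nu>2$.* Take $p=2$. The terms to bound are $qLw=qu^{-1}n^{1/2}L^{1-\beta}$ and $qLw^2=ku^{-2}L^{1-2\beta}$.

In case (b) they are $O(\sigma_n^{1/2}L^{1-\beta})$ and $O(\sigma_nL^{1-2\beta})$. This suffices, since $\beta>1/2$ and $L\le k^{2\eta}\sigma_n$.

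In case (a), their ratios to $\lambda_n$ are of order $(L/n)^{1-\beta}$ and $u^{-1}(n/L^2)^{\beta-1/2}$. The first is at most $k^{-c}$, and so is the second when $\theta\ge2$. When $\theta<2$, use $n/L^2\le q^{-1}k^{-2\eta}$ and $q^{1/2-\beta}=u^{\theta-\nu/2+o(1)}\le u$. This proves (9).

Finally let $J=\lceil k^{\eta'}\rceil$, where the small constant $\eta'>0$ is fixed in Step 3. Then $m_0\le J<L$.

### Step 1: long lags

By (4) and Taylor's formula, for $x\ge u$ and all $r$,
$$|\bar F_L(x-r)-\bar F_L(x)-f_L(x)r|\le Cq|r/u|^p+1\{|r|>u/2\}.$$
Insert $r=R_{t,L}$, centre, and sum over $t$. Lemma 7 gives
$$\mathbb E\sup_{x\ge u}\Big|Q_L(x)-f_L(x)\sum_tR_{t,L}\Big|\le C\big(qLw^p+kL^{1-\theta+\delta}\big).\tag{10}$$
Since $f(x)=\mathbb Ef_L(x-R_L)$, we have
$$\sup_{x\ge u}|f(x)-f_L(x)|\le Cqu^{-2}\mathbb E|R_L|+C\,\mathbb P(|R_L|>u/2).$$
After multiplication by $n\mathbb E|R_L|$, this is bounded by the right side of (10). Also, by the von Bahr–Esseen inequality,
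$$\sup_{x\ge u}f(x)\ \mathbb E\Big|\sum_t(X_t-R_{t,L})\Big|\le C\,\frac qu\,n^{1/p}\sum_{j<L}|a_j|\le CqLw.$$
By (8) and (9), **$Q_L-f\Sigma_n$ is negligible.** So is $T_n^{[L,\infty)}$, whose supremum over $x\ge u$ has mean at most $CkL^{1-\theta+\delta}$.

### Step 2: intermediate lags

Put $\phi_x(y)=\bar F(x-y)1\{y>u/4\}$. For $J\le j<L$ write $Y=Y_{t,j}$, $R=R_{t,j+1}$ and
$$\psi_{t,j}(x)=\bar F_j(x-Y-R)-\bar F_j(x-R)-\phi_x(Y).$$
The variable $R$ is $\mathcal F_{t-j-1}$-measurable, and $Y$ is independent of that σ-field. Therefore
$$Q_j(x)-Q_{j+1}(x)=\sum_t\big(\phi_x(Y_{t,j})-\mathbb E\phi_x(Y_j)\big)+\sum_t\big(\psi_{t,j}(x)-\mathbb E[\psi_{t,j}(x)\mid\mathcal F_{t-j-1}]\big).\tag{11}$$
The last sum is a martingale in $t$.

The densities $f_j$ are uniformly bounded, so $\sup|\bar F_j-\bar F|\le C\mathbb E|R_j|$. Together with (4), this gives
$$\sup_{x\ge u}|\psi_{t,j}(x)|\le C\begin{cases}|Y|\wedge1,&|R|>u/4,\\ (|R|\wedge1)+\mathbb E|R_j|+q,&|R|\le u/4,\ Y>u/4,\\ q\,(|Y/u|\wedge1),&|R|\le u/4,\ Y\le u/4.\end{cases}$$
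Choose an admissible $p'$ with $p'\beta-1>3\zeta$. By independence and Lemma 7,
$$\begin{aligned}\mathbb E\sup_{x\ge u}\psi_{t,j}^2&\le C\Big(\mathbb P(|R|>u/4)\,j^{-p'\beta}+\mathbb P(Y>u/4)\,j^{1-p'\beta}+q^2u^{-p}j^{-p\beta}\Big)\\&\le C\big(qj^{-\theta-2\zeta}+q^2u^{-p}j^{-p\beta}\big).\end{aligned}$$
Apply (T1) for each $j$ and sum over $J\le j<L$. The martingales in (11) have total expected maximum over $\mathcal X_n$ at most
$$C\sqrt{\log k}\,\Big(\sqrt k\sum_{J\le j<L}j^{-\theta/2-\zeta}+qLw^{p/2}\Big).$$
If $\theta\ge2$, the first term in brackets is $O(\sigma_nJ^{-\zeta})$. If $\theta<2$, it is controlled by (8). The second term is controlled by (9). So the martingales are negligible.

In the first sum of (11), replace $Y_{t,j}=a_j\varepsilon_{t-j}$ by $a_j\varepsilon_t$. This changes at most $2j$ terms. The total error, uniformly in $x$, has mean at most
$$2\sum_{j<L}j\,\mathbb P(Y_j>u/4)\le C(1+kL^{1-\theta+\delta}),\tag{12}$$
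which is negligible.

Finally, $\phi_x(y)=\int1\{y>(x-z)\vee(u/4)\}f(z)\,dz$. Hence **$Q_J-Q_L-\tilde T_n$ is negligible**, where
$$\tilde T_n(x)=\int T_n^{[J,L)}\big((x-z)\vee(u/4)\big)f(z)\,dz .$$
Combining this with Step 1, Lemmas 8 and 9, and (1), we also obtain
$$\max_{\mathcal X_n}|Q_J|=O_P(\sigma_n+\lambda_n)=O_P(k^{1-c_1}).\tag{13}$$

### Step 3: short lags

Here we take $\mathcal X_n\subset[2u,\infty)$. Put
$$I_t(x)=1\{X_t>x\}-\sum_{j<J}1\{Y_{t,j}>x\}-1\{R_{t,J}>x\}.$$
Up to a boundary error bounded as in (12),
$$S_n(x)-Q_J(x)-T_n^{[0,J)}(x)=\sum_t\big(I_t(x)-\mathbb E[I_t(x)\mid\mathcal F_{t-J}]\big).\tag{14}$$

The variable $X_t$ is the sum of the $J+1$ independent terms $Y_{t,0},\dots,Y_{t,J-1},R_{t,J}$. Let $\Omega_t$ be the event that one term exceeds $u/(J+1)$ in modulus and a different term exceeds $\sqrt u/J$ in modulus.

For a given term, the first event has probability at most $CqJ^{\nu+1}$. This follows from Lemma 7 and Potter's bound, and is trivial if $u<J+1$. The second event has probability at most $CJ/\sqrt u$. Thus $\mathbb P(\Omega_t)\le CJ^{\nu+4}qu^{-1/2}$.

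Off $\Omega_t$ there are two possibilities. Either all terms are at most $u/(J+1)$ in modulus, and $I_t(x)=0$. Or one term is within $\sqrt u$ of $X_t$, and all the others are below $x$. Consequently
$$I_t(x)^2\le(J+1)^21_{\Omega_t}+1\{x-\sqrt u<X_t\le x+\sqrt u\}.$$
Take conditional expectations, sum over $t$ and use (4):
$$\sum_t\mathbb E[I_t(x)^2\mid\mathcal F_{t-J}]\le(J+1)^2\sum_t\mathbb P(\Omega_t\mid\mathcal F_{t-J})+\frac{Ck}{\sqrt u}+Q_J(x-\sqrt u)-Q_J(x+\sqrt u).$$
Apply (13) to the sets $\mathcal X_n\pm\sqrt u$. The maximum of the left side over $\mathcal X_n$ is then $O_P(v_n)$, where
$$v_n=J^{\nu+6}ku^{-1/2}+k^{1-c_1}.$$

Split (14) according to the residue of $t$ modulo $J$. This gives $J$ martingales with increments at most $2(J+1)$. Use (T2) with $z=(\sqrt{v_n}+J)\log^2k$ and $v$ a large multiple of $v_n$, and take a union bound over residues and points of $\mathcal X_n$. The maximum of (14) is
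$$O_P\big(J(\sqrt{v_n}+J)\log^2k\big).$$
By (1) and (7), $\sqrt{v_n}\le C(J^{\nu/2+3}k^{-c_0}+k^{-c_1/2})s_n$. The constants $c_0,c_1$ do not depend on $\eta'$. So, for small $\eta'$, **$S_n-Q_J-T_n^{[0,J)}$ is negligible** on $[2u,\infty)$.

### Step 4: conclusion

By Steps 1–3, on $[2u,\infty)$,
$$S_n-T_n-f\Sigma_n=\tilde T_n-T_n^{[J,L)}+\text{a negligible term}.\tag{15}$$
Choose $\rho\le1/2$ with $2\rho$ smaller than the exponent $c$ of this negligible term.

First, $\|(\tilde T_n-T_n^{[J,L)})(u\,\cdot)\|_\rho=o_P(\sigma_n)$. To see this, split the integral defining $\tilde T_n(ux)$ into three ranges and use Lemma 8 on $[1/4,\infty)$.

* The range $|z|\le\sqrt u$ contributes $o_P(\sigma_n)$, by equicontinuity.
* The range $\sqrt u<|z|\le ux/2$ contributes $O_P(\sigma_n)\,\mathbb P(|X_0|>\sqrt u)$.
* The rest contributes $O_P(\sigma_n)\sup_{x\ge2}x^\rho\,\mathbb P(|X_0|>ux/2)$.

Hence (15) gives the required weighted bound on the grid $x_i=2+i/k^2\le k^2+1$.

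For $x\in[x_i,x_{i+1}]$, monotonicity and (4) give
$$S_n(ux_{i+1})-C/k\le S_n(ux)\le S_n(ux_i)+C/k .$$
On such a cell $f(ux)\Sigma_n$ varies by $O_P(1/k)$, uniformly in $i$. Lemma 8 controls the weighted oscillation of $T_n$. So the bound holds on $[2,k^2]$.

For $x\ge k^2$ we have $n\bar F(ux)\le Ck/x$. With probability tending to one no observation exceeds $uk^2$, and then $x^\rho|S_n(ux)|\le C$. In the same range $x^\rho f(ux)|\Sigma_n|=O_P(1)$ by (2), and $x^\rho|T_n(ux)|=o_P(\sigma_n)$ by Lemma 8, both uniformly. This proves Theorem 1. ∎

## 6. Consequences

**Proof of Theorem 2.** Combine Theorem 1(a), Lemma 9 and the last claim of Lemma 7. The final assertion follows because $\mathbb C(1)$ is nondegenerate. ∎

**Proof of Theorem 3.** Take $x_0=1/2$ and $s_n=\sigma_n+\lambda_n$. Put $\tau_n=s_n/k\to0$, $\mathbb Y_n(x)=S_n(ux)/s_n$ and $\xi_n=X_{n-k:n}/u$. The tail empirical function is
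$$e_n(x)=k^{-1}\#\{t\le n:X_t>ux\}=\bar F(ux)/q+\tau_n\mathbb Y_n(x).$$
It converges to $x^{-\nu}$ in probability, so $\xi_n\to1$ in probability.

We have $e_n(\xi_n)\le1\le e_n(\xi_n-)$, and the limit of $\mathbb Y_n$ is continuous. Hence $e_n(\xi_n)=1+o_P(\tau_n)$. The mean value theorem and Lemma 7 now give
$$\xi_n-1=\tau_n\mathbb Y_n(1)/\nu+o_P(\tau_n).$$
Since $\hat\gamma_n=\int_{\xi_n}^\infty e_n(x)\,dx/x$ and $\gamma_n=\int_1^\infty\bar F(ux)\,dx/(qx)$, it follows that
$$\frac{\hat\gamma_n-\gamma_n}{\tau_n}=\int_1^\infty\mathbb Y_n(x)\frac{dx}x-\frac{\mathbb Y_n(1)}\nu+o_P(1).\tag{16}$$
The linear functional in (16) is continuous for $\|\cdot\|_\rho$. It maps $\nu x^{-\nu-1}$ to $-1/(\nu+1)$, and $x^{-1/\beta}$ to $\beta-1/\nu$.

For $\theta>2$, we have $\operatorname{Var}H=K^{-1}\int\big(\sum_j\phi(a_jz)\big)^2\mu(dz)$, where $\phi(y)=(\log y-1/\nu)1_{y>1}$. Direct integration gives $\int\phi(a_iz)\phi(a_jz)\mu(dz)=\nu^{-2}\mu\{z:a_iz>1,\ a_jz>1\}$. Summing over $i,j$ yields $\Gamma(1,1)/\nu^2$. ∎

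**Proof of Corollary 4.** The marginal law is symmetric stable. So $\bar F(x)=A_1x^{-\nu}+A_2x^{-2\nu}+O(x^{-3\nu})$ with $A_1,A_2>0$ [14, §2.5]. Integration gives $\gamma_n-1/\nu\sim-ck/n$. Since $2\beta>1$,
$$\frac{\lambda_n}k\asymp k^{1/\nu}n^{-\beta}\asymp\Big(\frac kn\cdot\frac{\sigma_n}k\Big)^\beta=o\Big(\frac kn+\frac{\sigma_n}k\Big).$$
The expansion follows from (16), Theorem 1(a) and Lemma 9. Balancing $k/n$ against $k^{1/\theta-1}$ gives the rate. ∎

**Proof of Theorem 5.** Consider one block. We have $\bar X_n=o_P(1)$. Apply Theorem 1(b), with $x_0=1/4$, at the random level $y=ux+\bar X_n$. Uniformly in $x\ge1/2$,
$$\#\{t:X_t-\bar X_n>ux\}=n\bar F(y)+n\bar X_nf(y)+T_n(y)+x^{-\rho}o_P(\sigma_n).$$
By Taylor's formula and (2), the first two terms sum to $n\bar F(ux)+O\big(\bar X_n^2\,k/(ux)^2\big)$. This error is $x^{-2}o_P(\sigma_n)$. By Lemma 8 we may replace $T_n(y)$ by $T_n(ux)$.

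The derivation of (16) therefore applies with $\tau_n=\sigma_n/k$ and $\mathbb Y_n=T_n(u\,\cdot)/\sigma_n$. The processes $T_n$ of different blocks use disjoint innovations, so they are independent. This proves the first claim.

The Student statistic is scale invariant, so its limit law depends only on $B$ and $\theta_*$. Stable densities of index above 1 are everywhere positive, so this law has a continuous, strictly increasing distribution function. The law depends continuously on $\theta_*\in(1,2]$, and hence so do its quantiles. The coverage statement follows. Finally $\log\hat s/\log k\to1/\theta_*-1$ in probability, by (1). ∎

## 7. Proof of Theorem 6

Shift the index of the innovations so that $a_0\ne0$. Write $\mathbb E[X_t\mid\mathcal F_{t-1}]=\varrho U_t$, where $0<\varrho<1$ and $(U_t)$ is standard Gaussian with covariances $\mathrm r_t=O(|t|^{1-2\beta})$. Now $f$ is the standard normal density, and $f(u)\sim qu$.

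For a small $c>0$, let $\mathcal E$ denote any term of the form $o_P(\sqrt k)+O_P(kn^{1/2-\beta-c})$. For a function $G$ put
$$M(G)=\sum_{t=1}^n\big(G(X_t)-\mathbb E[G(X_t)\mid\mathcal F_{t-1}]\big).$$

**A reduction.** Let $G_0(x)=(1+u(x-u)_+)^2\,1\{x>u-1/u\}$. Each moment of $G_0(X_0)$ is $O(q)$. We claim that, uniformly over $|G|\le G_0$,
$$\sum_tG(X_t)=n\mathbb EG(X_0)+\mathbb E[X_0G(X_0)]\,\Sigma_n+M(G)+\mathcal E.\tag{17}$$
Expand $G=\sum c_mP_m$ in orthonormal Hermite polynomials. Then
$$\mathbb E[G(X_t)\mid\mathcal F_{t-1}]=\sum_m\varrho^mc_mP_m(U_t),\qquad |c_m|\le\min(C\sqrt q,\ C_mqu^m).\tag{18}$$
The term $m=1$ sums to $c_1\Sigma_n+O_P(qu\sqrt n)$, and $qu\sqrt n=o(\sqrt k)$.

Next, $\|\sum_tP_m(U_t)\|_2^2\le n\sum_{|t|<n}|\mathrm r_t|^m$. So the $L^2$ norm is $O(n^{3/2-\beta-2c})$ for $m\ge2$, and it is $O(\sqrt n)$ uniformly in $m\ge m_1$, for some fixed $m_1$. Since $u^2\le2\log n$, the terms $2\le m<m_1$ contribute $O_P(kn^{1/2-\beta-c})$. The terms $m\ge m_1$ contribute $o_P(\sqrt k)$, by (18) and dominated convergence. This proves (17).

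**The random threshold.** Write $1_x=1_{(x,\infty)}$ and $A(x)=\sum_t1_x(X_t)$. Consider the window $|x-u|\le k^{-c}/u$, with a grid of $k+1$ equally spaced points. By (T1), the maximum of $|M(1_x)-M(1_u)|^2$ over the grid has mean $O(k^{1-c}\log k)$. Then (17) and monotonicity between grid points give, uniformly in the window,
$$A(x)=n\bar F(x)+f(x)\Sigma_n+M(1_u)+\mathcal E.\tag{19}$$
Put $\tau=k^{-1/2}+un^{1/2-\beta}$. For small $c$ we have $\tau=o(k^{-c})$, and $k\tau^2$ is of type $\mathcal E$.

By (19), $A(x)=n\bar F(x)+O_P(k\tau)$. Hence $\hat u=X_{n-k:n}$ lies in the window with probability tending to one. Since $A(\hat u)=k$, we get $u(\hat u-u)=O_P(\tau)$. Taylor expansion of (19) at $x=\hat u$ gives $nf(u)(\hat u-u-\bar X_n)=M(1_u)+\mathcal E$. As $nf(u)\sim ku$ and $M(1_u)=O_P(\sqrt k)$,
$$ku(\hat u-u)=ku\bar X_n+M(1_u)+\mathcal E.\tag{20}$$

**The estimator.** Let $G_1(x)=u^2\log(x/u)\,1\{x>u\}$. Then
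$$ku^2\hat\gamma_n=\sum_tG_1(X_t)-u^2\int_u^{\hat u}A(x)\frac{dx}x=\sum_tG_1(X_t)-ku(\hat u-u)+O_P(k\tau^2).$$
Given $X_0>u$, the variable $u(X_0-u)$ converges to a standard exponential variable, with all moments. Gaussian integration by parts therefore gives
$$\mathbb E[X_0G_1(X_0)]=u^2\,\mathbb E[X_0^{-1};X_0>u]=q\big(u-(1+o(1))/u\big).$$
Insert (17) and (20). The terms $ku\bar X_n$ cancel. With $G=G_1-1_u$ we obtain
$$ku^2(\hat\gamma_n-\gamma_n)=M(G)-(1+o(1))\,k\bar X_n/u+\mathcal E,$$
where $\mathcal E=o_P(\sqrt k+kn^{1/2-\beta}/u)$.

**The joint limit.** Let $d_t$ be the increments of $M(G)$, with $d_t=0$ for $t\le0$. We have $G^2\le G_0$ and $\mathbb EG(X_0)^2\sim q$. So (17), applied to $G^2$, gives $\sum G(X_t)^2/k\to1$ in probability. By (18), $\mathbb E\big(\mathbb E[G(X_t)\mid\mathcal F_{t-1}]^2\big)=o(q)$. Hence $\sum d_t^2/k\to1$ in probability.

Moreover $\sum\mathbb Ed_t^4=O(k)$, and Hölder's inequality gives $\sum\mathbb E|d_t\varepsilon_t|/\sqrt{kn}=O(q^{1/4})$. Apply the martingale central limit theorem to
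$$\sum_{-n^2\le s\le n}\big(z_1d_s/\sqrt k+z_2g_{n,s}\varepsilon_s/\sqrt n\big),$$
with $g_{n,s}$ as in Lemma 9. The omitted terms $s<-n^2$ have vanishing variance. It follows that $M(G)/\sqrt k$ and $n^{\beta-1/2}\bar X_n$ converge jointly to independent normal variables with the stated variances. ∎
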